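\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{corm}[main]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\sph}{\mathbf{S}}
\newcommand{\disk}{\mathbf{D}}
\newcommand{\cp}{\mathbf{CP}}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\bs}{\setminus}
\newcommand{\x}{\times}

\begin{document}

\title{Circle actions with arbitrary isotropy on simply connected $5$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
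We determine the diffeomorphism type of a closed, simply connected $5$-manifold from the orbit data of an arbitrary smooth circle action on it. We then decide, for both smooth and continuous actions, which manifolds admit an action with prescribed numbers of fixed-point components of each dimension. In particular, a closed, simply connected $5$-manifold admits a non-trivial continuous circle action if and only if it admits a smooth one without fixed points. Thus Koll\'ar's obstructions to fixed-point-free actions are exactly the obstructions to having any circle symmetry.
\end{abstract}

\maketitle

An effective circle action has three kinds of orbits: free orbits, exceptional orbits with non-trivial finite isotropy, and fixed points. On closed, simply connected $5$-manifolds, such actions have been studied with at least one of the last two kinds excluded. Duan and Liang \cite{DL} showed that only connected sums of $\sph^3$-bundles over $\sph^2$ admit free actions (see \cite{GR} for free torus actions), and Gozzi \cite{Go} reached the same conclusion for polar circle actions. Harvey, Kerin and Shankar \cite[Theorem A]{HKS} treated smooth, semi-free actions whose fixed-point set consists of $n \geq 1$ circles. They proved that the manifold is a connected sum of $n+k-1$ such bundles, where $k$ is the second Betti number of the orbit space, and that it is spin exactly when the orbit space is. In the other direction, Koll\'ar \cite{Ko} allowed exceptional orbits, and found all the manifolds which admit a smooth action without fixed points.

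In this article, no restriction is placed on the isotropy groups or on the fixed-point set, and actions are assumed to be smooth only where this is stated. Throughout, $M$ is a closed, smooth, simply connected $5$-manifold. By the work of Smale \cite{Sm} and Barden \cite{Ba}, it is determined by $H_2(M;\Z)$ and the \emph{Barden invariant} $i(M)$. This is $0$ if $M$ is spin, and $\infty$ if $w_2(M) : H_2(M;\Z) \to \Z_2$ is non-zero but vanishes on the torsion subgroup. Otherwise, $2^{i(M)}$ is the least order of a class on which $w_2(M)$ is non-zero.

Let $S^1$ act effectively on $M$, with fixed-point set $F$ and orbit space $M^*$. The components of $F$, and those of $M^{\Z_p}$ for a prime $p$, have dimension $1$ or $3$. We call a $3$-dimensional component $N$ of some $M^{\Z_p}$ \emph{exceptional} if $N \not\subseteq F$. Its \emph{multiplicity} is the order of the kernel of the action on $N$. The quotient $D = (N \bs F)/S^1$ turns out to be a connected surface without boundary, which we call an \emph{exceptional surface}. For a connected surface $D$, let $h(D)$ be the rank of its mod-$2$ intersection form. This is twice the genus if $D$ is orientable and the number of cross-caps otherwise; punctures are not counted.

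\begin{main}\label{T:structure}
Let $S^1$ act effectively and continuously on $M$. Suppose that $F$ has $n \geq 0$ components, that $k = b_2(M^*)$, and that the exceptional surfaces are $D_1, \dots, D_l$, with multiplicities $m_1, \dots, m_l$.
\begin{enumerate}
\item There is an isomorphism
$$
H_2(M;\Z) \cong \Z^{n+k-1} \oplus \bigoplus_{j=1}^l (\Z_{m_j})^{h(D_j)}.
$$
\item If some $D_j$ is non-orientable, then $m_j = 2$ and $i(M) = 1$. Otherwise, $i(M) \in \{0,\infty\}$.
\item Suppose that the action is smooth. Let $U = (M \bs M^{\Z_2})/S^1$, an orbifold with local groups of odd order, and let $c \in H^2(U;\Z_2)$ be the mod-$2$ Euler class of the Seifert bundle over $U$. Then $M$ is spin if and only if either $w_2(U) = c$, or $w_2(U) = 0$ and $M^{\Z_2}$ has no $3$-dimensional component.
\end{enumerate}
\end{main}

For every smooth action, therefore, the orbit data give the diffeomorphism type of $M$. In particular, $M$ is a connected sum of $\sph^3$-bundles over $\sph^2$ if and only if $h(D_j) = 0$ for all $j$, and there are then $n+k-1$ summands. In the setting of \cite{HKS}, there are no exceptional surfaces and $U = M^* \bs F$. On a $2$-sphere linking $F$, the class $c$ is non-zero while $w_2(U)$ vanishes. Hence the criterion in (3) says that $M^*$ is spin, and \cite[Theorem A]{HKS} is recovered.

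We next ask which manifolds and fixed-point sets occur. An action has \emph{type} $(n_1,n_3)$ if it is effective and $F$ has exactly $n_1$ components of dimension $1$ and $n_3$ of dimension $3$. For a prime $p$, let $d_p(M)$ be the number of exponents $a \geq 1$ such that $\Z_{p^a}$ is a direct summand of $H_2(M;\Z)$.

\begin{main}\label{T:continuous}
Let $n_1, n_3 \geq 0$ and put $s = b_2(M) + 1 - n_3$. Then $M$ admits a continuous circle action of type $(n_1,n_3)$ if and only if
\begin{enumerate}
\item $n_1 \leq s$, and $d_p(M) \leq s$ for every prime $p$;
\item $i(M) \in \{0,1,\infty\}$; and
\item $d_2(M) \leq s-1$ if $i(M) = \infty$.
\end{enumerate}
If these conditions hold and $n_1 = 0$, then the action can be chosen to be smooth.
\end{main}

For smooth actions of type $(0,0)$, this is the theorem of Koll\'ar \cite{Ko}. The conditions only become stronger as $n_1$ and $n_3$ grow, and a non-trivial action induces an effective one. The existence problem for circle actions is thus completely solved.

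\begin{corm}\label{C:any}
The following are equivalent:
\begin{enumerate}
\item $M$ admits a non-trivial continuous circle action;
\item $M$ admits a smooth circle action without fixed points;
\item $d_p(M) \leq b_2(M)+1$ for all primes $p$, $i(M) \in \{0,1,\infty\}$, and $d_2(M) \leq b_2(M)$ if $i(M) = \infty$.
\end{enumerate}
\end{corm}

For instance, no $M$ with $1 < i(M) < \infty$ admits a non-trivial continuous circle action, and there are infinitely many of these for each value of $b_2(M)$. The same is true of the spin manifold with $H_2(M;\Z) = (\Z_3 \oplus \Z_9)^2$. For simply connected manifolds without circle symmetry in dimension six, see Puppe \cite{Pu}.

Smooth actions obey a further constraint, because a fixed circle lies in at most two exceptional components. To express it, define a \emph{label} to be a pair $(m,\Sigma)$, where $m \geq 2$ and $\Sigma$ is a closed, connected surface which is orientable unless $m = 2$. A \emph{list} is a finite, possibly empty, set of labels whose integers $m$ are pairwise coprime. It is \emph{even} if one of these integers is even. Given lists $L_1, \dots, L_s$ and $n_3 \geq 0$, put
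$$
T(L_1, \dots, L_s) = \bigoplus_{j=1}^s \ \bigoplus_{(m,\Sigma) \in L_j} (\Z_m)^{h(\Sigma)}.
$$
Put $i(L_1, \dots, L_s;n_3) = 1$ if a non-orientable surface occurs in some list. If none does, put
$$
i(L_1, \dots, L_s; n_3) =
\begin{cases}
0, & \text{if every list is even, or if no list is even and } n_3 = 0,\\
\infty, & \text{otherwise.}
\end{cases}
$$

\begin{main}\label{T:smooth}
Let $n_1, n_3 \geq 0$ and put $s = b_2(M)+1-n_3$. Then $M$ admits a smooth circle action of type $(n_1,n_3)$ if and only if $n_1 \leq s$ and there are lists $L_1, \dots, L_s$, of which the first $n_1$ have at most two labels each, such that
$$
\Tors H_2(M;\Z) \cong T(L_1, \dots, L_s) \quad \text{and} \quad i(M) = i(L_1, \dots, L_s;n_3).
$$
\end{main}

This is a finite check for any given $M$. It is strictly stronger than the conditions of Theorem \ref{T:continuous}, as Example \ref{E:wild} shows. We do not attempt to classify the actions themselves up to equivalence. By \cite[Theorem B]{HKS}, that problem contains the classification of smooth, simply connected $4$-manifolds.

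The closest earlier work is \cite{Ko}. For smooth actions without fixed points, the formula for the torsion in Theorem \ref{T:structure}, and its description by tori lying over curves in the exceptional surfaces, are due to Koll\'ar. He used the Leray spectral sequence of $M \to M^*$. Here we localize Borel cohomology at one prime at a time, which accommodates fixed points and needs no smoothness. Equivariant fibre sums, with which our examples are assembled, also appear in \cite{HKS}.

Section \ref{S:prelim} collects notation and describes the local structure of an action. Theorem \ref{T:structure} is proved in Section \ref{S:topology}, and Theorems \ref{T:continuous} and \ref{T:smooth} in Section \ref{S:classification}. The actions needed for the existence statements are constructed in Section \ref{S:examples}.

\section{Basic definitions and local structure}\label{S:prelim}

Write $G = S^1$ and $r = b_2(M)$. We use \v{C}ech cohomology, with integer coefficients unless others are shown. The localization of $\Z$ at $p$ is $\Zp$, and $\beta$ is the Bockstein from mod-$2$ to integral cohomology.

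\begin{thm}[Smale \cite{Sm}, Barden \cite{Ba}]\label{T:barden}
The manifold $M$ is determined up to diffeomorphism by $H_2(M)$ and $i(M)$. The torsion subgroup of $H_2(M)$ has the form $A \oplus A$ or $A \oplus A \oplus \Z_2$, and the second form occurs only if $i(M) = 1$.
\end{thm}

A closed, simply connected topological $5$-manifold is smoothable, since its Kirby--Siebenmann class lies in a trivial group \cite{KS}, and $w_2$ is a homotopy invariant. Results about $M$ therefore apply to such manifolds as well. A homomorphism $H_2(M) \to \Z_2$ lifts to $\Z$ exactly when it kills the torsion, and it lifts to $\Z_4$ exactly when it kills the elements of order $2$. Hence
\begin{equation}\label{E:barden}
i(M) \in \{0,\infty\} \iff \beta w_2(M) = 0, \qquad i(M) = 1 \iff \Sq^1 w_2(M) \neq 0.
\end{equation}

For a $G$-space $X$, let $X_G$ be the Borel construction, let $H^*_G(X) = H^*(X_G)$, and let $t$ be the image of a generator of $H^2(BG)$. If $K \subseteq G_x$, then a class in $H^*_G(X)$ has a \emph{restriction at} $(x,K)$, which lies in $H^*(BK)$. For compact $X$, the Leray sheaves of $X_G \to X/G$ have stalks $H^*(BG_x)$. This yields $H^*_G(M,F;\Q) \cong H^*(M^*,F;\Q)$ and, for all large $q$, the localization isomorphisms \cite{Bo}
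\begin{equation}\label{E:loc}
H^q_G(M;\Q) \cong H^q_G(F;\Q), \qquad H^q_G(M;\Zp) \cong \bigoplus_Y H^q_G(Y;\Zp),
\end{equation}
where $Y$ runs over the components of $M^{\Z_p}$.

We need the following classical facts for an effective, continuous action on $M$. For (1) and (2), see \cite[Chapters V and VI]{Bo}, together with \cite{Br1} for the parity of the dimension when $p=2$. For (3), see \cite[Chapter I]{Bo} and \cite[V.16.32]{Br2}. Part (4) is due to Ker\'ekj\'art\'o; see \cite{CK}.

\begin{thm}\label{T:smith}
{\ }
\begin{enumerate}
\item There are finitely many isotropy groups. Each of $F$ and the sets $M^{\Z_{p^a}}$ has finitely many components.
\item Each component of $M^{\Z_p}$ is a $\Z_p$-cohomology manifold of dimension $1$ or $3$. Each component of $F$ is an orientable $\Z$-cohomology manifold of dimension $1$ or $3$.
\item If $X \x \R$ is a $\Z_p$-cohomology manifold, then so is $X$, with dimension one less. A second countable cohomology manifold of dimension at most $2$ is a topological manifold.
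\item An action of a finite cyclic group on a surface is locally linear.
\end{enumerate}
\end{thm}

In particular, there are finitely many exceptional components, and the $1$-dimensional components in (2) are circles. A proper closed subset of a connected cohomology $3$-manifold has trivial third cohomology. Therefore, each $3$-dimensional component of $F$ is a component of $M^{\Z_p}$ for every $p$. For smooth actions, the next lemma is immediate from the Slice Theorem.

\begin{lem}\label{L:local}
Let $N$ be an exceptional component of multiplicity $m$, and put $N^\circ = N \bs F$. Then $N \cap F$ is a finite union of circles, and $N^\circ$ is a connected $3$-manifold on which $G$ acts locally linearly. For every prime $p$ dividing $m$, the set $N$ is a component of $M^{\Z_p}$, and $H^1(N;\Z_{p^a}) \to H^1(N^\circ;\Z_{p^a})$ is injective for all $a$.
\end{lem}

\begin{proof}
Let $N$ be a component of $M^{\Z_p}$. By the preceding remarks, $N \cap F$ consists of circles, so $N^\circ$ is dense in $N$. Duality in $N$ gives $H^j(N,N^\circ;\Z_p) = 0$ for $j \leq 1$. By induction on $a$, the same holds with coefficients in $\Z_{p^a}$. Thus $N^\circ$ is connected and the restriction on $H^1$ is injective.

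If $S$ is a slice in $N$ at $x \in N^\circ$, then $N$ is homeomorphic near $x$ to $S \x \R$. By Theorem \ref{T:smith}(3) and (4), $S$ is a surface on which $G_x$ acts linearly near $x$.

Finally, let $p'$ be another prime dividing $m$. The component $N'$ of $M^{\Z_{p'}}$ containing $N$ is exceptional. By invariance of domain, $N^\circ$ is open and closed in the connected $3$-manifold $N' \bs F$. These two sets therefore agree, and taking closures gives $N = N'$.
\end{proof}

Let $X$ be a topological $G$-manifold, and let $\Delta \subseteq X \x X$ be the diagonal. The first projection makes $(X \x X, X \x X \bs \Delta)_G$ a bundle of pairs over $X_G$ with fibres $(X, X \bs \{x\})$. Let $\theta_X$ be its Thom class, with coefficients in the orientation system of $X$. Define $w \in H^2_G(M;\Z_2)$ by $\Sq^2 \theta_M = w\, \theta_M$. Then $w$ restricts to $w_2(M)$ on the fibre $M$. For a smooth action, $w$ is the second Stiefel--Whitney class of $(TM)_G$.

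Let $x$ lie in a component $Y$ of $M^{\Z_p}$ of dimension $d$. The localization theorem for $\Z_p$ says that
\begin{equation}\label{E:loclocal}
H^*_{\Z_p}(M, M \bs \{x\};\Z_p) \to H^*_{\Z_p}(Y, Y \bs \{x\};\Z_p)
\end{equation}
is an isomorphism in large degrees. Both sides are free of rank one over $H^*(B\Z_p;\Z_p)$, with generators in degrees $5$ and $d$, respectively. In particular, the image of $\theta_M$ is non-zero. This gives the following version of the distinction between involutions of even and odd type in \cite{AB}.

\begin{lem}\label{L:parity}
For $x \in M^{\Z_2}$, the restriction of $w$ at $(x,\Z_2)$ is non-zero if and only if the component of $M^{\Z_2}$ containing $x$ is $3$-dimensional.
\end{lem}

\begin{proof}
Write $H^*(B\Z_2;\Z_2) = \Z_2[u]$. The image of $\theta_M$ under \eqref{E:loclocal} is $u^{5-d}\eta$, where $\eta$ generates $H^*(Y,Y \bs \{x\};\Z_2)$. The positive Steenrod squares kill $\eta$, while $\Sq^2 u^2 = u^4$ and $\Sq^2 u^4 = 0$.
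\end{proof}

Let $N$ be an exceptional component of multiplicity $m$, and put $D = N^\circ/G$. An orbit in $N$ is \emph{generic} if its isotropy group is $\Z_m$. A \emph{test torus} in $N$ is the preimage $\Gamma$ of a simple closed curve $\gamma \subseteq D$ consisting of generic orbits.

\begin{lem}\label{L:tori}
{\ }
\begin{enumerate}
\item The non-generic orbits in $N^\circ$ are isolated, and $D$ is a connected surface without boundary. It is orientable unless $m = 2$.
\item Let $m$ be even and let $\Gamma$ be a test torus over $\gamma$. If $\gamma$ is two-sided, then $\beta w$ vanishes on $\Gamma_G$. If $\gamma$ is one-sided, then $\Sq^1 w$ is non-zero on $\Gamma_G$.
\end{enumerate}
\end{lem}

\begin{proof}
The restriction of $\theta_M$ to $N^\circ \x N^\circ$ equals $e\, \theta_{N^\circ}$ for a unique $e \in H^2_G(N^\circ;\widetilde\Z)$, where $\widetilde \Z$ is the orientation system of $N^\circ$. (For a smooth action, $e$ is the Euler class of the normal bundle.) By \eqref{E:loclocal}, the restriction of $e$ at $(x,\Z_p)$ is non-zero for every $x \in N^\circ$ and every prime $p$ dividing $m$.

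Since $N^\circ$ is connected and the action is locally linear, $G_x/\Z_m$ acts faithfully on the slice $\R^2$ at $x \in N^\circ$. If it were generated by a reflection, then the restriction of $e$ at $(x,G_x)$ would lie in the second cohomology of a cyclic group with coefficients in the sign module $\Z$. That group is trivial, which is a contradiction. Thus $G_x$ acts by rotations, and the first sentence of (1) follows.

A test torus $\Gamma$ has a neighbourhood in $N^\circ$ of the form $G/\Z_m \x A$, where $A$ is an annulus or a M\"obius band around $\gamma$. Hence $\Gamma_G \simeq B\Z_m \x \gamma$, and $\widetilde\Z$ is pulled back from $\gamma$. The restriction of $e$ to $B\Z_m$ generates $H^2(B\Z_m) = \Z_m$, because it is non-zero on each subgroup of prime order. If $\gamma$ is one-sided, this generator is invariant under the monodromy $-1$, so $m = 2$. This proves (1).

For (2), work modulo $2$ over $\Gamma_G$, and let $\xi \in H^1(\gamma;\Z_2)$ be the first Stiefel--Whitney class of $A$. Then $\xi^2 = 0$. The product neighbourhood gives $\Sq^1\theta_{N^\circ} = \xi\theta_{N^\circ}$ and $\Sq^2\theta_{N^\circ} = 0$. Also $\Sq^1 e = \xi e$, since $e$ is the reduction of a class with coefficients in $\widetilde\Z$. By the Cartan formula,
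$$
w\, e\, \theta_{N^\circ} = \Sq^2(e\, \theta_{N^\circ}) = (e^2 + \xi^2 e)\, \theta_{N^\circ} = e^2\, \theta_{N^\circ}.
$$
The class $e$ is the sum of $t$ and a multiple of $H^1(\gamma;\Z_2)$, so it is not a zero divisor in $H^*(B\Z_m \x \gamma;\Z_2)$. Therefore $w = e$ on $\Gamma_G$. If $\gamma$ is two-sided, then $e$ is the reduction of an untwisted integral class and $\beta w = 0$. Otherwise, $\Sq^1 w = \xi e \neq 0$.
\end{proof}

\section{Topology of the manifold from the orbit data}\label{S:topology}

Fix an effective, continuous action on $M$, and keep the notation of Theorem \ref{T:structure}. By Poincar\'e duality, $H^1(M) = H^4(M) = 0$, $H^2(M) \cong \Z^r$ and $H^3(M) \cong H_2(M)$. The vanishing of $H^4(M)$ allows information from \eqref{E:loc} to be carried down to low degrees.

\begin{lem}\label{L:gysin}
{\ }
\begin{enumerate}
\item $H^2_G(M) \cong \Z^{r+1}$, and $t^j : H^2_G(M) \to H^{2+2j}_G(M)$ is surjective for all $j \geq 0$.
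\item The restriction $H^3_G(M) \to H^3(M)$ and the maps $t^j : H^3_G(M) \to H^{3+2j}_G(M)$ are injective with torsion-free cokernel. In particular, they are isomorphisms on torsion subgroups.
\item $M$ is spin if and only if $w \in \{0,t\}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $H^1_G(M) = 0$, and the circle bundle $M \x EG \to M_G$ has the Gysin sequence
$$
H^{q+1}(M) \to H^q_G(M) \xrightarrow{\ t\ } H^{q+2}_G(M) \to H^{q+2}(M) \to H^{q+1}_G(M).
$$
For $q = 0$, this shows that $H^2_G(M)$ is an extension of $\Z^r$ by $\Z$. For even $q \geq 2$, the fourth term vanishes. For $q = 1$, the restriction in (2) is injective and its cokernel embeds in $H^2_G(M)$. For odd $q \geq 3$, the first term vanishes and the fourth is torsion free. Finally, the mod-$2$ sequence shows that $H^2_G(M;\Z_2) \to H^2(M;\Z_2)$ has kernel $\{0,t\}$.
\end{proof}

\begin{lem}\label{L:rank}
The kernel of the map $H^2_G(M) \to H^0(F)\,t$ given by restriction at the fixed points has rank $k$. Moreover, $r = n+k-1$.
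\end{lem}

\begin{proof}
Use rational coefficients. The pairs $(M_G, F \x BG)$ and $(M^*,F)$ have the same cohomology. Furthermore, $H^1_G(F) = H^1(F)$ and $H^2_G(F) = H^2(F) \oplus H^0(F)\,t$. Comparing the exact sequences of the two pairs gives an exact sequence
$$
0 \to H^2(M^*;\Q) \to H^2_G(M;\Q) \to H^0(F;\Q)\, t.
$$
By \eqref{E:loc} and Lemma \ref{L:gysin}(1), for large $j$ every element of $H^0(F;\Q)\,t^{j+1}$ is the restriction of $t^j y$ for some $y \in H^2_G(M;\Q)$. The last map in the sequence is therefore surjective, and $r+1 = k+n$.
\end{proof}

The same idea bounds the number of components of $M^{\Z_p}$. This is the source of the inequalities in Theorem \ref{T:continuous}.

\begin{lem}\label{L:count}
Let $p$ be a prime.
\begin{enumerate}
\item $M^{\Z_p}$ has at most $r+1$ components.
\item At most $k$ of these components are disjoint from $F$.
\item If $i(M) \in \{0,\infty\}$ and $M^{\Z_2}$ has $r+1$ components, all of the same dimension, then $M$ is spin.
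\end{enumerate}
\end{lem}

\begin{proof}
Restriction at $(x,\Z_p)$, for one point $x$ in each component $Y$, defines a map
$$
\rho : H^2_G(M;\Zp) \to \bigoplus_Y H^2(B\Z_p;\Zp) = \bigoplus_Y \Z_p.
$$
Let $j$ be large. By \eqref{E:loc} and Lemma \ref{L:gysin}(1), there are classes $y_Y \in H^2_G(M;\Zp)$ such that $t^j y_Y$ restricts to $t^{j+1}$ on $Y$ and to zero on the other components. The elements $\rho(y_Y)$ form a basis of the target, which proves (1).

If $Y \cap F = \emptyset$, then $y_Y$ restricts to zero at every fixed point. By Lemma \ref{L:rank}, all such classes lie in a free $\Zp$-module of rank $k$. Their images under $\rho$ are independent, so (2) follows.

In (3), the surjection $\rho$ induces an isomorphism $H^2_G(M) \otimes \Z_2 \to \Z_2^{r+1}$. By \eqref{E:barden} and Lemma \ref{L:gysin}(2), we have $\beta w = 0$, so $w$ lies in the subgroup $H^2_G(M) \otimes \Z_2$ of $H^2_G(M;\Z_2)$. By Lemma \ref{L:parity}, $\rho(w)$ equals $\rho(0)$ or $\rho(t)$. Hence $w \in \{0,t\}$.
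\end{proof}

It remains to find the contribution of each component to the torsion.

\begin{prop}\label{P:torsion}
Let $Y$ be a component of $M^{\Z_p}$, let $q \geq 3$ be odd, and put $T_Y = \Tors H^q_G(Y;\Zp)$. If $Y$ is not exceptional, then $T_Y = 0$. If $Y$ is exceptional, with surface $D$ and multiplicity $m$, and $p^a$ is the largest power of $p$ dividing $m$, then
$$
T_Y \cong (\Z_{p^a})^{h(D)}.
$$
In this case, an element of $T_Y$ is zero if it vanishes on $\Gamma_G$ for every test torus $\Gamma \subseteq Y$.
\end{prop}

\begin{proof}
If $Y \subseteq F$, then $H^q_G(Y;\Zp) \cong H^1(Y;\Zp) \oplus H^3(Y;\Zp)$, which is torsion free by Theorem \ref{T:smith}(2). If $Y$ is a circle not contained in $F$, then it is a single orbit and has no equivariant cohomology in odd degrees.

Now let $Y$ be exceptional. Put $C = Y \cap F$, so that $Y^* = Y/G = D \cup C$ is a compact, connected space of dimension $2$. With coefficients in $\Zp$, the Leray sheaves of $Y_G \to Y^*$ vanish in odd degrees. In each positive even degree, a power of $t$ identifies the Leray sheaf with a quotient $\mathcal A$ of the constant sheaf $\Zp$. The stalk of $\mathcal A$ is $\Zp/|G_x|\Zp$ at an orbit $G \cdot x$ in $D$, and is $\Zp$ on $C$. Since $\dim Y^* = 2$, the spectral sequence degenerates and gives
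$$
H^q_G(Y;\Zp) \cong H^1(Y^*;\mathcal A).
$$

The sheaf $\mathcal A$ maps onto the constant sheaf $\Z_{p^a}$, and the kernel is supported on the image of $Y^{\Z_{p^{a+1}}}$. By Lemma \ref{L:tori}(1), each non-fixed orbit in $Y^{\Z_{p^{a+1}}}$ is a component of $M^{\Z_{p^{a+1}}}$, so there are only finitely many. The kernel is thus the direct sum of the constant sheaf $p^a\Zp$ on $C$ and finitely many skyscraper sheaves. Constant sections of $\Z_{p^a}$ lift to $\mathcal A$. We therefore obtain a commutative diagram with exact rows, in which the vertical maps are restrictions to $C$:
$$
\begin{array}{ccccccccc}
0 &\to& H^1(C;p^a\Zp) &\to& H^1(Y^*;\mathcal A) &\to& H^1(Y^*;\Z_{p^a}) &\to& 0\\
&& \| && \downarrow && \downarrow \\
0 &\to& H^1(C;p^a\Zp) &\to& H^1(C;\Zp) &\to& H^1(C;\Z_{p^a}) &\to& 0.
\end{array}
$$
By the Snake Lemma, the middle and right vertical maps have isomorphic kernels. The middle kernel is then a torsion group, while $H^1(C;\Zp)$ is torsion free, so this kernel is exactly $T_Y$. The right kernel is the image of $H^1_c(D;\Z_{p^a})$ in $H^1(Y^*;\Z_{p^a})$.

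The map $H^1(Y^*;\Z_{p^a}) \to H^1(Y;\Z_{p^a})$ is injective because orbits are connected, and its composite with restriction to $Y \bs F$ is injective by Lemma \ref{L:local}. This composite factors through $H^1(D;\Z_{p^a})$. Hence
\begin{equation}\label{E:image}
T_Y \cong \operatorname{im}\big(H^1_c(D;\Z_{p^a}) \to H^1(D;\Z_{p^a})\big).
\end{equation}
By Lemma \ref{L:tori}(1), either $D$ is orientable or $p^a = 2$. Poincar\'e duality thus identifies the map in \eqref{E:image} with the adjoint of the intersection form on $H_1(D;\Z_{p^a})$. This form is the orthogonal sum of a unimodular form of rank $h(D)$ and a zero form, so the image is $(\Z_{p^a})^{h(D)}$.

Finally, by naturality of the spectral sequence, restriction to $H^q_G(\Gamma;\Zp) = H^1(\gamma;\Z_{p^a})$ corresponds under \eqref{E:image} to evaluation on $\gamma$. The simple closed curves consisting of generic orbits generate $H_1(D)$, which proves the last assertion.
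\end{proof}

\begin{proof}[Proof of Theorem \ref{T:structure}]
The rank of $H_2(M)$ is given by Lemma \ref{L:rank}. By Lemma \ref{L:gysin}(2) and \eqref{E:loc}, the $p$-primary torsion of $H_2(M) \cong H^3(M)$ is $\bigoplus_Y T_Y$, for $q$ large and odd. By Lemma \ref{L:local}, the exceptional components of $M^{\Z_p}$ are those whose multiplicity is divisible by $p$. Proposition \ref{P:torsion}, summed over all primes, now gives (1). In particular, each $h(D_j)$ is finite.

For (2), consider $\beta w \in H^3_G(M)$, which has order at most $2$ and restricts to $\beta w_2(M)$. Suppose that all $D_j$ are orientable. By Lemma \ref{L:tori}(2), $\beta w$ vanishes on every test torus in $M^{\Z_2}$. Proposition \ref{P:torsion} and \eqref{E:loc} give $t^j \beta w = 0$ for large $j$, so $\beta w = 0$ by Lemma \ref{L:gysin}(2). Hence $i(M) \in \{0,\infty\}$ by \eqref{E:barden}.

Suppose instead that $D_j$ is non-orientable. By Lemma \ref{L:tori}, $m_j = 2$ and $\Sq^1 w \neq 0$. Thus $\beta w$ is not divisible by $2$ in $H^3_G(M)$. By Lemma \ref{L:gysin}(2), $\beta w_2(M)$ is not divisible by $2$ in $H^3(M)$. Therefore $\Sq^1 w_2(M) \neq 0$, and $i(M) = 1$.

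For (3), the group $H^2_G(M, M \bs M^{\Z_2};\Z_2)$ has a basis consisting of the Thom classes of the $3$-dimensional components of $M^{\Z_2}$. Each of these has non-zero restriction at $(x,\Z_2)$ when $x$ lies in its own component, and zero restriction at the others. It follows that a class in $H^2_G(M;\Z_2)$ is zero if and only if it vanishes on $M \bs M^{\Z_2}$ and at $(x,\Z_2)$ for all $x$ in $3$-dimensional components.

Outside $M^{\Z_2}$ the isotropy groups have odd order, so $H^*_G(M \bs M^{\Z_2};\Z_2) = H^*(U;\Z_2)$. Here $t$ corresponds to $c$. The class $w$ corresponds to $w_2(U)$, since $TM$ splits off the trivial line bundle tangent to the orbits. By Lemma \ref{L:parity}, $w = t$ if and only if $w_2(U) = c$. Likewise, $w = 0$ if and only if $w_2(U) = 0$ and there is no $3$-dimensional component. Lemma \ref{L:gysin}(3) completes the proof.
\end{proof}

\section{Classification by the type of the action}\label{S:classification}

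Both remaining theorems use the following existence result, which is proved in Section \ref{S:examples}.

\begin{prop}\label{P:exist}
Let $L_1, \dots, L_s$ be lists, and suppose that $0 \leq n_1 \leq s$, $n_3 \geq 0$ and $s + n_3 \geq 1$. Then there is a closed, simply connected topological $5$-manifold $M'$ with a circle action of type $(n_1,n_3)$ such that
$$
H_2(M') \cong \Z^{s+n_3-1} \oplus T(L_1, \dots, L_s), \qquad i(M') = i(L_1, \dots, L_s;n_3).
$$
If each of $L_1, \dots, L_{n_1}$ has at most two labels, then $M'$ and the action are smooth.
\end{prop}

Notice that adding the label $(2,\sph^2)$ to a list which is not even produces an even list, and does not change $T(L_1, \dots, L_s)$.

\begin{proof}[Proof of Theorem \ref{T:continuous}]
Suppose that $M$ has an action of type $(n_1,n_3)$. By Lemma \ref{L:rank}, $s = n_1 + k \geq n_1$. The $n_3$ three-dimensional components of $F$ are components of every $M^{\Z_p}$. By Lemma \ref{L:count}(1), at most $s$ of the multiplicities $m_j$ are therefore divisible by $p$. Theorem \ref{T:structure} now gives $d_p(M) \leq s$ and $i(M) \in \{0,1,\infty\}$. If $d_2(M) = s$, then $M^{\Z_2}$ has $r+1$ components, all of dimension $3$, and Lemma \ref{L:count}(3) excludes $i(M) = \infty$.

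Conversely, assume the three conditions. Whenever $\Z_{p^a}$ occurs exactly $h > 0$ times in the primary decomposition of $H_2(M)$, take a label $(p^a,\Sigma)$ with $h(\Sigma) = h$. If $i(M) = 1$, then $\Z_2$ occurs, and we take the corresponding surface to be non-orientable. By Theorem \ref{T:barden}, all other values of $h$ are even, and we take those surfaces to be orientable. Since $d_p(M) \leq s$, the labels can be distributed among $s$ lists, with at most one power of each prime in each list.

If $i(M) = 0$, make every list even by adding $(2,\sph^2)$ where necessary. If $i(M) = \infty$, then condition (3) ensures that some list is not even. Leave that list alone and make all the others even. Since $s + n_3 = r+1 \geq 2$ in this case, either there is an even list or $n_3 > 0$.

In every case, $\Tors H_2(M) \cong T(L_1, \dots, L_s)$ and $i(M) = i(L_1, \dots, L_s;n_3)$. By Theorem \ref{T:barden}, the manifold $M'$ of Proposition \ref{P:exist} is homeomorphic to $M$. If $n_1 = 0$, then the action on $M'$ is smooth and $M'$ is diffeomorphic to $M$.
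\end{proof}

\begin{proof}[Proof of Theorem \ref{T:smooth}]
Sufficiency follows from Proposition \ref{P:exist} and Theorem \ref{T:barden}. For necessity, suppose that $M$ has a smooth action of type $(n_1,n_3)$, so that $s = n_1 + k$. The normal representation at a fixed circle has two coprime positive weights. The circle lies in one exceptional component for each weight greater than $1$, and that weight is the multiplicity of the component.

Associate $L_1, \dots, L_{n_1}$ with the fixed circles. For each exceptional component which meets $F$, choose one fixed circle in it, and put $(m_j, \widehat D_j)$ in the list of that circle. Here $\widehat D_j$ is the closed surface obtained by filling in the punctures of $D_j$. Each of these lists has at most two labels. For each exceptional component disjoint from $F$, take the labels $(p^a,D_j)$, where $p^a$ runs over the prime-power factors of $m_j$. By Lemma \ref{L:count}(2), these can be distributed among the remaining $k$ lists.

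By Theorem \ref{T:structure}, $\Tors H_2(M) \cong T(L_1, \dots, L_s)$, and a non-orientable surface occurs exactly when $i(M) = 1$. This settles the case $i(M) = 1$, and two cases remain.

Suppose that $i(M) = 0$. By Lemmas \ref{L:gysin}(3) and \ref{L:parity}, all components of $M^{\Z_2}$ have the same dimension. If none is $3$-dimensional, then $n_3 = 0$ and no list is even, as required. Otherwise, every fixed circle has an even weight. If the list of such a circle is not even, it therefore has at most one label. Adding $(2,\sph^2)$ to each list which is not even gives the required lists.

Suppose that $i(M) = \infty$, so that $r \geq 1$. The number $l_2$ of even lists equals the number of exceptional components of even multiplicity. By Lemma \ref{L:count}(1) and (3), $l_2 + n_3 \leq r$. Thus $l_2 < s$ and some list is not even, which suffices unless $l_2 = n_3 = 0$. In that case $s = r+1 \geq 2$, all components of $M^{\Z_2}$ are circles, and the fixed circles are among them. Lemma \ref{L:count}(1) and (3) then give $n_1 \leq r < s$. We may therefore add $(2,\sph^2)$ to $L_s$, after which $L_s$ is even and $L_1$ is not.
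\end{proof}

\section{Examples and constructions}\label{S:examples}

The manifolds in Proposition \ref{P:exist} will be fibre sums of rational homology spheres, which we call \emph{blocks}. We begin with blocks whose exceptional surfaces have genus zero.

\subsection{Three families of blocks}

Let $m_1, \dots, m_j \geq 2$, where $j \geq 0$, be the pairwise coprime integers of a list $L$.

\begin{example}[No fixed points]\label{E:P}
Put $\mu = m_1 \cdots m_j$. Put $\delta = 1$ if $L$ is even and $\delta = 2$ otherwise, so that $\gcd(\delta,\mu) = 1$. Choose binary forms $f_1, \dots, f_j$ of degree $\delta$ such that each difference $f_a - f_b$, $a \neq b$, has only simple zeros in $\cp^1$, and no three of the forms agree at a non-zero point of $\C^2$. A generic choice has these properties. Let
$$
V = \{ (x,y,z) \in \C^2 \x \C \x \C^j \mid z_a^{m_a} = y - f_a(x) \text{ for } a = 1, \dots, j \}.
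$$
At a non-zero point of $V$, at most two of the $z_a$ vanish. If $z_a = z_b = 0$ with $a \neq b$, then $x \neq 0$ is a simple zero of $f_a - f_b$. The differentials of the $j$ equations are therefore independent on $V \bs \{0\}$. Hence $V$ is a $3$-dimensional complete intersection which is smooth away from the origin. By a theorem of Hamm \cite{Ha}, the link of an isolated complete intersection singularity of complex dimension $d$ is $(d-2)$-connected. The link $B$ of $V$ is thus a closed, smooth, simply connected $5$-manifold.

Let $\C^*$ act on $V$ with weight $\mu$ on $x$, weight $\delta\mu$ on $y$, and weight $\delta\mu/m_a$ on $z_a$. The circle then acts on $B$. The $\mu$-th roots of unity act transitively on the fibres of $(x,y,z) \mapsto (x,y)$, by the Chinese Remainder Theorem. Hence $B^* = (V \bs \{0\})/\C^*$ is the weighted projective plane $\cp(1,1,\delta)$, and $b_2(B^*) = 1$.

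At a point with $x \neq 0$, the order of the isotropy group is the product of those $m_a$ for which $z_a = 0$. The points with $x = 0$ form a single orbit, with isotropy group $\Z_\delta$. The action is therefore effective and has no fixed points. Its exceptional surfaces are the $2$-spheres $\{y = f_a(x)\}$, with multiplicities $m_a$. The set $B^{\Z_2}$ is $3$-dimensional if $L$ is even, and is a circle otherwise.
\end{example}

\begin{example}[One fixed circle]\label{E:Q}
Let $P$ be the Seifert fibred integral homology $3$-sphere with exceptional fibres of orders $m_1, \dots, m_j$, with its circle action. The Double Suspension Theorem of Cannon and Edwards \cite{Ca} states that the double suspension of a homology sphere is a sphere. Thus the join $B = \sph^1 * P$ is homeomorphic to $\sph^5$.

Let $G$ act on $B$, trivially on the first factor. The fixed-point set is $\sph^1$, the action is smooth on its complement, and $B^* = \sph^1 * \sph^2 = \sph^4$. The exceptional surfaces are open disks with multiplicities $m_1, \dots, m_j$. Again, $B^{\Z_2}$ is $3$-dimensional if $L$ is even, and is a circle otherwise. If $j \leq 2$, then $P = \sph^3$ with a linear action, so the action on $B = \sph^5$ is linear as well.
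\end{example}

\begin{example}[One fixed $3$-sphere]\label{E:R}
Let $G$ act on $B = \sph^5 \subseteq \C \x \R^4$ by multiplication on the first factor. Then $B^G = B^{\Z_2} = \sph^3$, the orbit space is a $4$-disk, and there are no exceptional surfaces.
\end{example}

\subsection{Changing an exceptional surface}\label{SS:genus}

Let $(m,\Sigma)$ be a label, and embed $\Sigma$ in $\sph^4$ as an unknotted surface. The fundamental group of the complement is generated by a meridian. It is $\Z$ if $\Sigma$ is orientable and $\Z_2$ otherwise. The $m$-fold cyclic cover $X$ of $\sph^4$ branched along $\Sigma$ therefore exists and is simply connected. The group $\Z_m$ acts smoothly on $X$, fixing $\Sigma$ and acting freely elsewhere.

Let $B$ be a block with an exceptional surface $D$ of multiplicity $m$. A generic orbit over $D$ has a tubular neighbourhood $G \x_{\Z_m} \disk^4$, where $\Z_m$ acts on $\disk^4 \subseteq \R^2 \x \C$ by a faithful character on $\C$. After composing the action on $X$ with an automorphism of $\Z_m$, we may identify $\disk^4$ equivariantly with a small disk in $X$ centred on $\Sigma$. Put
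$$
B' = \big(B \bs (G \x_{\Z_m} \disk^4)\big) \cup_\partial \big(G \x_{\Z_m} (X \bs \disk^4)\big).
$$
The first piece is simply connected, since a circle has codimension four in $B$. The second fibres over a circle with simply connected fibre, so its fundamental group is carried by its boundary. By van Kampen's Theorem, $B'$ is simply connected.

The orbit space of $B'$ is $B^* \# \sph^4 \cong B^*$, and $D$ has been replaced by $D \# \Sigma$. The fixed-point set, the other exceptional surfaces and the dimensions of the components of the $\Z_2$-fixed set are unchanged. If the action on $B$ is smooth, then so is that on $B'$.

\subsection{Fibre sums}

The \emph{fibre sum} of two $G$-manifolds is formed by removing a tubular neighbourhood $G \x \disk^4$ of a free orbit from each, and gluing equivariantly along $G \x \sph^3$. Its orbit space is the connected sum of the two orbit spaces. As above, it is simply connected if both summands are.

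\begin{proof}[Proof of Proposition \ref{P:exist}]
Take a block from Example \ref{E:Q} for each of $L_1, \dots, L_{n_1}$, and a block from Example \ref{E:P} for each of the other lists. Apply the construction of \S\ref{SS:genus} once for each label. Take also $n_3$ copies of Example \ref{E:R}, and let $M'$ be a fibre sum of all $s+n_3$ blocks.

Then $M'$ is simply connected and the action has type $(n_1,n_3)$. It is smooth if the first $n_1$ lists have at most two labels each. The orbit space has second Betti number $s - n_1$, and the exceptional surfaces are those of the labels, some with a puncture. Theorem \ref{T:structure} gives the stated formula for $H_2(M')$, and gives $i(M') = 1$ if a non-orientable surface occurs.

Suppose that all the surfaces are orientable, so that $i(M') \in \{0,\infty\}$. By Theorem \ref{T:structure}, each block $B$ has $b_2(B) = 0$ and $i(B) \in \{0,\infty\}$, and hence is spin. By Lemma \ref{L:gysin}(3), its class $w$ equals $\varepsilon_B\, t$ for some $\varepsilon_B \in \Z_2$. The set $B^{\Z_2}$ is never empty. Lemma \ref{L:parity} therefore shows that $\varepsilon_B = 1$ exactly when $B$ comes from an even list or from Example \ref{E:R}.

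If the $\varepsilon_B$ are not all equal, then $(M')^{\Z_2}$ has components of both dimensions. Thus $w \notin \{0,t\}$, and $M'$ is not spin. Suppose that they all equal $\varepsilon$. Then $w - \varepsilon t$ vanishes on each piece of the fibre sum. Since $H^1_G(G \x \sph^3;\Z_2) = 0$, the Mayer--Vietoris sequence gives $w = \varepsilon t$, and $M'$ is spin. Therefore $i(M') = i(L_1, \dots, L_s;n_3)$.
\end{proof}

\subsection{Two applications}

\begin{example}[Connected sums of $\sph^3$-bundles over $\sph^2$]
Suppose that $H_2(M)$ is torsion free. Apply Theorem \ref{T:smooth} with lists which are empty or consist of the single label $(2,\sph^2)$. It shows that $M$ admits a smooth action of every type with $n_1 + n_3 \leq b_2(M)+1$, with one exception: $n_3 = b_2(M)+1$ is impossible when $M$ is not spin. By contrast, a smooth, semi-free action of type $(n_1,0)$, $n_1 \geq 1$, on a spin manifold must satisfy $n_1 \equiv b_2(M) + 1 \pmod 2$ \cite{HKS}.
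\end{example}

\begin{example}[Fixed points which occur only for non-smooth actions]\label{E:wild}
Let $M$ be the spin manifold with $H_2(M) \cong (\Z_2)^2 \oplus (\Z_3)^4 \oplus (\Z_5)^6$. By Theorem \ref{T:continuous}, it admits a smooth action without fixed points and a continuous action with one fixed circle, and every action on it has $n_3 = 0$ and $n_1 \leq 1$. By Theorem \ref{T:smooth}, a smooth action with a fixed circle would give $H_2(M) \cong (\Z_a)^g \oplus (\Z_b)^h$ with $\gcd(a,b) = 1$. The Sylow subgroups of such a group have at most two different non-zero ranks, whereas those of $H_2(M)$ have three. Hence no non-trivial smooth circle action on $M$ has a fixed point.
\end{example}

\begin{thebibliography}{99}

\bibitem{AB} M.~F. Atiyah and R.~Bott, \emph{A Lefschetz fixed point formula for elliptic complexes: II. Applications}, Ann. of Math. \textbf{88} (1968), 451--491.

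\bibitem{Ba} D.~Barden, \emph{Simply connected five-manifolds}, Ann. of Math. \textbf{82} (1965), 365--385.

\bibitem{Bo} A.~Borel et al., \emph{Seminar on transformation groups}, Ann. of Math. Studies 46, Princeton University Press, 1960.

\bibitem{Br1} G.~E. Bredon, \emph{Orientation in generalized manifolds and applications to the theory of transformation groups}, Michigan Math. J. \textbf{7} (1960), 35--64.

\bibitem{Br2} G.~E. Bredon, \emph{Sheaf theory}, 2nd ed., Graduate Texts in Mathematics 170, Springer, 1997.

\bibitem{Ca} J.~W. Cannon, \emph{Shrinking cell-like decompositions of manifolds. Codimension three}, Ann. of Math. \textbf{110} (1979), 83--112.

\bibitem{CK} A.~Constantin and B.~Kolev, \emph{The theorem of Ker\'ekj\'art\'o on periodic homeomorphisms of the disc and the sphere}, Enseign. Math. \textbf{40} (1994), 193--204.

\bibitem{DL} H.~Duan and C.~Liang, \emph{Circle bundles over $4$-manifolds}, Arch. Math. \textbf{85} (2005), 278--282.

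\bibitem{GR} F.~Galaz-Garc\'ia and P.~Reiser, \emph{Free torus actions and twisted suspensions}, arXiv:2305.06068.

\bibitem{Go} F.~J. Gozzi, \emph{Low dimensional polar actions}, arXiv:1407.0638.

\bibitem{Ha} H.~Hamm, \emph{Lokale topologische Eigenschaften komplexer R\"aume}, Math. Ann. \textbf{191} (1971), 235--252.

\bibitem{HKS} J.~Harvey, M.~Kerin and K.~Shankar, \emph{Semi-free actions with manifold orbit spaces}, arXiv:1805.03113.

\bibitem{KS} R.~C. Kirby and L.~C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, Princeton University Press, 1977.

\bibitem{Ko} J.~Koll\'ar, \emph{Circle actions on simply connected $5$-manifolds}, Topology \textbf{45} (2006), 643--671.

\bibitem{Pu} V.~Puppe, \emph{Simply connected manifolds without $S^1$-symmetry}, Lecture Notes in Math. 1361, Springer, 1988, 261--268.

\bibitem{Sm} S.~Smale, \emph{On the structure of $5$-manifolds}, Ann. of Math. \textbf{75} (1962), 38--46.

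\end{thebibliography}

\end{document}
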